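\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\cF}{\mathcal F}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\NEvs}{\mathrm{NEvs}}
\newcommand{\Evs}{\mathrm{Evs}}
\newcommand{\Trans}{\mathrm{Trans}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

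\begin{document}

\title[Euler integrals and Vogan's conjecture]{Euler integrals of standard characters and Vogan's conjecture on local Arthur packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunningham, Hazeltine, Liu, Lo, Ray and Xu proved, under Kazhdan--Lusztig hypotheses, that local Arthur packets of $p$-adic classical groups and their pure inner forms are ABV-packets, with matching endoscopic distributions. We give a short proof under the same hypotheses. Both distributions are obtained by applying to standard characters one linear form, whose coefficients are Euler characteristics in a Milnor fibre. The argument needs the case of general linear groups, which we reprove by a rank inequality, without Fourier transform or multisegment combinatorics.
\end{abstract}

\maketitle

\section{Introduction}

An Arthur parameter of a classical group over a $p$-adic field $F$ gives rise to two packets of representations. Arthur's packet is defined by character identities with a twisted general linear group and with endoscopic groups \cite{Art13,Mok15}. The ABV-packet is defined by vanishing cycles on a space of Langlands parameters \cite{ABV92,Vog93,CFMMX22}. Vogan's conjecture says that the two packets agree, together with the distributions attached to them. It was recently proved in \cite{CHL26}, as an application of a general geometric theory of endoscopic transfer. The purpose of this paper is to prove it directly.

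\subsection{Vogan's conjecture on Arthur packets}
By a \emph{classical group} we mean one of the quasisplit groups $\mathrm U^E_n$, $\SO_{2n+1}$, $\Sp_{2n}$ and $\mathrm O^\alpha_{2n}$. The remaining notation is recalled in Sections~\ref{sec:transfer} and~\ref{sec:ABV}.

\begin{theorem}[Vogan's conjecture on local Arthur packets]\label{thm:main}
Let $G$ be a classical group, $\delta$ a pure inner form of $G$, and $\psi$ a local Arthur parameter for $G$. Assume the Kazhdan--Lusztig Hypothesis~\ref{hyp:KL} for $G$ and for the groups $\GL_N\rtimes\langle\theta\rangle$, or $\Res_{E/F}\GL_N\rtimes\langle\theta\rangle$ if $G$ is unitary.
\begin{enumerate}
\item[(i)] For every semisimple $s\in Z_{\widehat G}(\psi)$,
\[
\eta^{\Art,\delta}_{\psi,s}=\eta^{\ABV,\delta}_{\phi_\psi,s}.
\]
\item[(ii)] Suppose that Arthur's packet for $G_\delta$ exists, in the sense of \eqref{eq:packet}. Then
\[
\Pi_\psi(G_\delta)=\Pi^{\ABV}_{\phi_\psi}(G_\delta)
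\qquad\text{and}\qquad
\langle s,\pi\rangle^{\Art}_\psi=\tr\bigl(s,\NEvs_{z_\psi}\IC(\pi)\bigr).
\]
The packets agree as multisets over the characters of $A_\psi$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{CHL26}, with the hypotheses of its full statement in Part~5 of that paper. We do not remove these hypotheses. Arthur's packet is known to exist when $\delta$ is trivial. For the Kazhdan--Lusztig hypothesis, see \cite{Sol25} for classical groups and \cite{Cha26} for the unramified principal series of the twisted general linear group.

\subsection{Euler integrals of standard characters}
Let $V'$ be the Vogan variety of the endoscopic group attached to $s$. The parameter $\psi$ determines a point $x\in V'$ and a linear function on $V'$. Let $X'$ be the Milnor fibre of this function at $x$, and put
\[
I(f)=f(x)-\int_{X'}f\,d\chi
\]
for a constructible function $f$ on $V'$. We allow $f$ to take values in a space of virtual characters.

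The Kazhdan--Lusztig hypothesis and the endoscopic identities for standard modules are equalities between such functions, and the proof consists of applying $I$ to them. In the twisted general linear group, this shows that Arthur's stable character is, up to a known constant, $I$ of the stable standard characters. In $G_\delta$, it shows that the transfer of this integral is the ABV-distribution, up to the same constant. For example, if $G=\SO_3$, $s=1$, and $\psi$ is the parameter of the trivial representation, then $V'=\C$ and $I(f)=f(0)-f(1)$. The first assertion then writes the trivial character as a principal series character minus the Steinberg character.

\subsection*{Relation to other work}
The plan of combining a fixed-point formula, the Kazhdan--Lusztig hypothesis and the case of $\GL_N$ is not new. It comes from \cite[Chapters 25--26]{ABV92} and \cite{AAM24} for real groups, and from \cite{CHL26} for $p$-adic groups. Proposition~\ref{prop:FPF} is the linear case of Sch\"urmann's formula in the appendix to \cite{CHL26}. We prove it by reducing to an automorphism of finite order, where the argument is classical \cite{Ver73}.

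Our first simplification is to integrate functions on points of $V'$, instead of transposing functors between equivariant categories. No sheaf is ever decomposed under the equivariance group of an endoscopic group. As a result we do not need the geometric lift of \cite{CHL26}, its variant for disconnected endoscopic groups, the index formula, the basis theorem for stable distributions, or the Kazhdan--Lusztig hypothesis for the classical factors of endoscopic groups. We do not reprove those general results, and we use no lemma of \cite{CHL26}.

Our second simplification concerns general linear groups. This case is due to Cunningham and Ray \cite{CR23}, with other proofs by Riddlesden \cite{Rid23} and Lo \cite{Lo24}, and it is quoted in \cite{CHL26}. Those proofs rest on the Fourier transform and on the combinatorics of the Zelevinsky involution. Ciubotaru and Okada \cite{CO26} replace the combinatorics by a comparison of lengths of neutral elements of $\mathfrak{sl}_2$-triples. They also match the packets for unramified parameters of split $\SO_{2n+1}$ in large residue characteristic. The function $q$ of Section~\ref{sec:GL} is the square of that length. We express it through ranks, which we bound using two flag resolutions, so that the Fourier transform is not needed either. Resolutions of this kind go back to \cite{Zel81,Lus91}, and their use to exclude conormal vectors to \cite{BFL90}.

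\subsection*{Overview of the sections}
Sections~\ref{sec:transfer} and~\ref{sec:ABV} contain the definitions and the results that we quote. Sections~\ref{sec:FPF} and~\ref{sec:GL} prove the two geometric statements, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\subsection*{Use of AI}
This paper was researched and written by an AI system.

\section{Parameters and endoscopic transfer}\label{sec:transfer}

We identify virtual representations with their characters. Sheaves have complex coefficients and are taken in the analytic topology. The trace on a complex is the alternating sum of the traces on its cohomology.

\subsection{The Kazhdan--Lusztig hypothesis}
In this subsection $G$ is a classical, general linear or twisted general linear group. The dual groups of $\mathrm O_{2n}^\alpha$ and $\GL_N\rtimes\langle\theta\rangle$ are $\mathrm O_{2n}(\C)$ and $\GL_N(\C)\rtimes\langle\hat\theta\rangle$. For an infinitesimal parameter $\lambda$, put
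\[
H=Z_{\widehat G}(\lambda),\qquad
V=\{v\in\widehat{\mathfrak g}\mid \Ad(\lambda(w))v=|w|v\text{ for all }w\in W_F\}.
\]
The group $H$ has finitely many orbits on $V$. A point $v\in V$ gives the Langlands parameter $\phi_v$ with Weil--Deligne form $(\lambda,v)$. Its component group is $A_v=\pi_0(Z_H(v))$.

The Langlands correspondence attaches to each irreducible representation $\tau$ of $A_v$ an irreducible representation $\pi$ of a pure inner form of $G$, with standard module $M(v,\tau)$. We write $\tau_\pi=\tau$, $d(\pi)=\dim Hv$ and $\IC(\pi)=\IC(Hv,\tau)$. The representations of $G_\delta(F)$ obtained in this way form the set $\Pi_\lambda(G_\delta)$. For the twisted general linear group, $A_v$ has order at most two. When it has order two, its trivial character gives the Whittaker normalized extension $\pi^+$ of a representation of the identity component, and its other character gives the other extension $\pi^-$.

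\begin{hypothesis}\label{hyp:KL}
For all $\lambda$, $v$ and $\tau$,
\[
M(v,\tau)=\sum_{\delta}\sum_{\pi\in\Pi_\lambda(G_\delta)}(-1)^{d(\pi)}\sum_i(-1)^i\,[\mathcal H^i(\IC(\pi))_v:\tau]\ \pi .
\]
\end{hypothesis}

This is the hypothesis of \cite{CHL26}, written out in terms of multiplicities. For general linear groups it is a theorem; see \cite[Theorem E]{Sol25}.

Let $s\in H$ be semisimple and $v\in V^s$. Define $\mu^\delta_s(v)$ to be the part of $\sum_\tau\tr(s,\tau)M(v,\tau)$ that lives on $G_\delta$. We omit $\delta$ when it is trivial. Multiplying the hypothesis by $\tr(s,\tau)$ and summing over $\tau$ gives
\begin{equation}\label{eq:KL}
\mu^\delta_s(v)=\sum_{\pi\in\Pi_\lambda(G_\delta)}(-1)^{d(\pi)}\tr(s,\IC(\pi)_v)\ \pi\qquad(v\in V^s).
\end{equation}
If \eqref{eq:KL} holds for several groups, it holds for their product, by taking exterior products.

\subsection{Arthur's distributions}\label{subsec:Arthur}
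Fix $G$, $\delta$, $\psi$ and $s$ as in Theorem~\ref{thm:main}. Thus $\psi:W_F\times\SL_2(\C)\times\SL_2(\C)\to{}^LG$ is bounded on $W_F$. Let $\lambda$ be the infinitesimal parameter of $\phi_\psi$. Put $A_\psi=\pi_0(Z_{\widehat G}(\psi))$, which is abelian, and $s_\psi=\psi(1,1,-1)$.

The element $s$ determines an endoscopic group $G'$ with dual group $Z_{\widehat G}(s)^0$, and $\psi$ factors through a parameter $\psi'$ of $G'$. We have $G'=\prod_iG_i^0$, where each $G_i$ is a classical group or a general linear group over $F$ or $E$.

If $G_i$ is classical, let $G_i^+$ be the twisted general linear group of which $G_i^0$ is a twisted endoscopic group. Let $t_i\in\widehat{G_i^+}$ be the semisimple element, outside the identity component, that defines this endoscopic datum. If $G_i$ is a general linear group, put $G_i^+=G_i$ and $t_i=1$. Set $G^+=\prod G_i^+$ and $t=(t_i)$. Let $\psi^+$ be the parameter of $G^+$ obtained from $\psi'$.

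The parameters $\psi$, $\psi'$ and $\psi^+$ give pairs $(V,H)$, $(V',H')$ and $(V^+,H^+)$. The Lie algebra $\widehat{\mathfrak g}'$ is the fixed algebra of both $s$ and $t$. Hence
\begin{equation}\label{eq:fixed}
V^s=V'=(V^+)^t,\qquad (\Lie H)^s=\Lie H'=(\Lie H^+)^t .
\end{equation}

Let $\mathcal D_i$ be the space of stable virtual characters of $G_i^0(F)$ that are invariant under $G_i(F)$, and let $\mathcal D=\bigotimes\mathcal D_i$. There are linear transfer maps
\[
\Trans^+:\mathcal D\to\{\text{virtual characters of }G^+(F)\},\quad
\Trans^\delta:\mathcal D\to\{\text{virtual characters of }G_\delta(F)\}.
\]
The first is the tensor product of the twisted transfers, and is the identity on the general linear factors. The second is the transfer attached to $(G',s)$. Each is the transpose of a correspondence of test functions. For disconnected targets we normalize them as in \cite{CHL26}; this is the normalization in which Theorem~\ref{thm:Arthur} holds as stated.

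For a point $v=(v_i)$ of any Vogan variety of $G'$, define the stable standard character
\[
\Theta(v)=\bigotimes_i\frac1{[G_i:G_i^0]}\Res^{G_i}_{G_i^0}\mu_1(v_i),
\]
where $\mu_1(v_i)$ is formed for $G_i$. Below, $\mu_t$ is formed for $G^+$ and $\mu_s^\delta$ for $G$. We write $e(G_\delta)$ for the Kottwitz sign.

\begin{theorem}[\cite{Art13,Mok15,KMSW14,AG17,MR18,Ish24}]\label{thm:Arthur}
\leavevmode
\begin{enumerate}
\item[(a)] The map $\Trans^+$ is injective, and there is an element $\Theta_{\psi'}\in\mathcal D$ with
\begin{equation}\label{eq:twisted}
\Trans^+\Theta_{\psi'}=\sum_{\pi\in\Pi_{\phi_{\psi^+}}(G^+)}\tr(t,\tau_\pi)\ \pi .
\end{equation}
\item[(b)] Tempered $L$-packets, with their enhancements, are compatible with parabolic induction. If the parameter $\phi_v$ of $G'$ is bounded on $W_F$, then $\Theta(v)\in\mathcal D$ and
\begin{equation}\label{eq:standard}
\Trans^+\Theta(v)=\mu_t(v),\qquad e(G_\delta)\,\Trans^\delta\Theta(v)=\mu^\delta_s(v).
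\end{equation}
\end{enumerate}
\end{theorem}

The right side of \eqref{eq:twisted} is a tensor product. Its factors are $\pi_{\psi_i}^+-\pi_{\psi_i}^-$ for classical $G_i$, and $\pi_{\psi_i}$ otherwise. Arthur's distributions are defined by
\begin{equation}\label{eq:Art}
\eta^{\Art,\delta}_{\psi,s}=e(G_\delta)\,\Trans^\delta\Theta_{\psi'} .
\end{equation}
We say that \emph{Arthur's packet exists} for $G_\delta$ if there are finite-dimensional representations $\varepsilon_\pi$ of $A_\psi$, almost all zero, such that
\begin{equation}\label{eq:packet}
\eta^{\Art,\delta}_{\psi,s}=\sum_\pi\tr(ss_\psi,\varepsilon_\pi)\ \pi\qquad\text{for all semisimple }s\in Z_{\widehat G}(\psi).
\end{equation}
In that case $\Pi_\psi(G_\delta)$ contains one copy of $\pi$ for each irreducible summand of $\varepsilon_\pi$, and $\langle s,\pi\rangle^{\Art}_\psi=\tr(s,\varepsilon_\pi)$.

\subsection{Transfer of standard characters}
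The following extension of Theorem~\ref{thm:Arthur}(b) is the usual one; compare \cite[\S2.2]{Art13}.

\begin{lemma}\label{lem:standard}
For every $v\in V'$, we have $\Theta(v)\in\mathcal D$ and the identities \eqref{eq:standard} hold.
\end{lemma}

\begin{proof}
Write $\phi_v=\phi_0\,|\cdot|^{a}$, where $\phi_0$ is bounded and $a\in\widehat{\mathfrak g}'$ is semisimple, has real eigenvalues, and is centralized by $\phi_0$. In each of the groups involved, $a$ determines a parabolic subgroup. Every standard module in \eqref{eq:standard} is induced from a tempered representation of its Levi factor, twisted by the unramified character attached to $a$.

Keep these parabolic subgroups and tempered representations, and replace the twist $a$ by $ua$ with $u\in\C$. On a fixed test function, both sides of each identity are entire functions of $u$. For all but countably many imaginary $u$, the parameter $\phi_0|\cdot|^{ua}$ is bounded and has the same centralizers as $\phi_v$. For such $u$, the induced representations are the members of its tempered packets, so stability and both identities hold by Theorem~\ref{thm:Arthur}(b). They therefore hold at $u=1$.
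\end{proof}

\section{ABV-packets and ABV-distributions}\label{sec:ABV}

Let $(x,h_1,f_1)$ and $(e_2,h_2,y)$ be the commuting $\mathfrak{sl}_2$-triples given by the first and second $\SL_2$ in $\psi$. Then $x\in V$ and $\phi_x=\phi_\psi$. Put $C=Hx$, $d(\psi)=\dim C$ and $z_\psi=(x,y)$. The trace form identifies the dual space $V^*$ with the subspace of $\widehat{\mathfrak g}$ on which $\lambda(w)$ acts by $|w|^{-1}$. So $y$ is a linear function on $V$, and it vanishes at $x$.

The elements $x$ and $y$ lie in $\widehat{\mathfrak g}'$, and they are also the elements attached to $\psi'$ and $\psi^+$. We scale the trace forms on the factors of $\widehat{\mathfrak g}^+$ so that they induce the same form on $\widehat{\mathfrak g}'$ as the form on $\widehat{\mathfrak g}$ does. Then the functions $y$ on $V$ and on $V^+$ have the same restriction to $V'$.

For a constructible complex $\cF$ on $V$ or on $V^+$, write
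\[
\Phi(\cF)=(R\Phi_y[-1]\,\cF)_x
\]
for the stalk at $x$ of the vanishing cycles of $y$.

Let $C^*\subset V^*$ be the orbit dual to $C$. Up to a shift, $\Evs_C\cF$ is the complex of vanishing cycles of the pairing on $V\times C^*$, restricted to the regular conormal vectors of $C$. Its normalized version is $\NEvs_C\cF=(\Evs_C\IC(C))^\vee\otimes\Evs_C\cF$. The ABV-packet is
\[
\Pi^{\ABV}_{\phi_\psi}(G_\delta)=\{\pi\in\Pi_\lambda(G_\delta)\mid\NEvs_C\IC(\pi)\neq0\}.
\]

We use three standard facts about this definition. The first two are in \cite[Chapters 6--7]{CFMMX22}. They concern only the orbits of $H^0$, so they apply to disconnected $G$ as well.
\begin{enumerate}
\item[(V1)] The conormal vector $z_\psi$ is regular. The stalk of $\Evs_C\cF$ at $z_\psi$ is $\Phi(\cF)$, up to a shift independent of $\cF$. The identification is restriction to $V\times\{y\}$, so it respects the action of $Z_H(x,y)$.
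\item[(V2)] The complex $\Evs_C\IC(C)$ has rank one. In particular $\Phi(\IC(C))$ is one-dimensional.
\item[(V3)] If $\cF$ is perverse, the stalks of $\NEvs_C\cF$ lie in degree zero and all have the same dimension. Indeed, local Morse data are the tensor product of tangential and normal Morse data (\cite{GM88}, \cite[Theorem 5.4.1]{Sch03}). By (V2), each stalk is therefore isomorphic as a vector space to the normal Morse group of $\cF$ along $C$.
\end{enumerate}
Consequently
\begin{equation}\label{eq:N}
N_\pi:=\NEvs_{z_\psi}\IC(\pi)=\Phi(\IC(C))^\vee\otimes\Phi(\IC(\pi))
\end{equation}
is a representation of $A_\psi$, and it is nonzero exactly when $\pi$ lies in the ABV-packet. As a multiset, the ABV-packet contains one copy of $\pi$ for each irreducible summand of $N_\pi$. The ABV-distributions are
\begin{equation}\label{eq:ABV}
\eta^{\ABV,\delta}_{\phi_\psi,s}=\sum_{\pi\in\Pi_\lambda(G_\delta)}(-1)^{d(\pi)-d(\psi)}\tr(s,N_\pi)\ \pi .
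\end{equation}

\section{A fixed-point formula}\label{sec:FPF}

Fix a Hermitian norm on $V'$. For $0<\eta\ll\epsilon\ll1$, let
\[
X'=\{v\in V'\mid\|v-x\|\le\epsilon,\ y(v)=\eta\}.
\]
Let $f$ be a function on $V'$, with values in any vector space, that is constant on the orbits $D$ of $(H')^0$. Define
\[
I(f)=f(x)-\sum_D\chi_c(D\cap X')\,f(D).
\]
This is a finite linear combination of values of $f$, so $I$ commutes with linear maps. It depends only on the values of $f$ near $x$. Let $C'=(H')^0x$ and put $c=I(1_{C'})$.

\begin{proposition}\label{prop:FPF}
For every $H$-equivariant constructible complex $\cF$ on $V$,
\begin{equation}\label{eq:FPF}
\tr(s,\Phi(\cF))=I\bigl(v\mapsto\tr(s,\cF_v)\bigr).
\end{equation}
For every representation $\tau$ of $A_x$,
\begin{equation}\label{eq:diag}
\tr\bigl(s,\Phi(\IC(C,\tau))\bigr)=(-1)^{\dim C}\,c\,\tr(s,\tau).
\end{equation}
Both formulas also hold, with the same $I$ and $c$, when $(V,H,s,C)$ is replaced by $(V^+,H^+,t,H^+x)$.
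\end{proposition}

\begin{proof}
We use only \eqref{eq:fixed} and the fact that $s$ is semisimple and fixes $x$ and $y$. So the same proof applies to $t$.

Let $S$ be the Zariski closure of $\langle s\rangle$. It is diagonalizable, and it fixes $y$ and every point of $V'$. The traces in \eqref{eq:FPF} depend only on the coset $sS^0$. Elements of finite order are Zariski dense in this coset, and having fixed space exactly $V'$ is a nonempty open condition on it. So, in proving \eqref{eq:FPF}, we may assume that $s$ has finite order.

Extend the norm to an $s$-invariant Hermitian norm on $V$, and define $X\subset V$ in the same way as $X'$. Then $X^s=X'$. The description of nearby cycles by the Milnor fibre \cite[Lemma 1.1.1]{Sch03} gives an $s$-equivariant distinguished triangle
\[
\Phi(\cF)\to\cF_x\to R\Gamma(X,\cF)\to{}.
\]
The set $X$ is compact and semialgebraic. Choose an $s$-invariant triangulation of it, compatible with the $H$-orbits and with the $(H')^0$-orbits in $V'$. After barycentric subdivision, a simplex that is stable under $s$ is fixed pointwise.

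Filter $X$ by its skeleta. The open simplices moved by $s$ contribute nothing to the trace on $R\Gamma(X,\cF)$. An open simplex $\sigma\subset X'$ contributes $(-1)^{\dim\sigma}\tr(s,\cF_v)$, for any $v\in\sigma$. Summing over $\sigma$ gives \eqref{eq:FPF}.

For \eqref{eq:diag}, note that the tangent space of $C^s$ at $x$ is contained in
\[
[\Lie H,x]^s=[\Lie H',x]=T_xC'.
\]
Hence $C^s$ coincides with $C'$ near $x$. Also $\overline C$ coincides with $C$ near $x$. So, near $x$, the function $v\mapsto\tr(s,\IC(C,\tau)_v)$ on $V'$ equals $(-1)^{\dim C}\tr(s,\tau)\,1_{C'}$. Now apply \eqref{eq:FPF}.
\end{proof}

\section{General linear groups}\label{sec:GL}

In this section only, $\psi$ is an Arthur parameter for a product of general linear groups, and $V$, $H$, $x$, $y$, $\Phi$ are attached to it. We will apply the result to the identity component of $G^+$. All equivariant local systems are now trivial, and we write $\IC(D)$ for the simple object attached to an orbit $D$.

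\begin{theorem}\label{thm:GL}
If $\Phi(\IC(D))\ne0$, then $D=Hx$.
\end{theorem}

The centralizer of $\psi(W_F)$ in the dual group is a product $L=\prod_j\GL(U_j)$. We take ranks and traces on $U=\bigoplus U_j$. Put $h=h_1+h_2$, which has integer eigenvalues. We have $\lambda(w)=\psi(w)|w|^{h/2}$, and $\psi(W_F)$ is bounded. Hence $H=Z_L(h)$, and $V$ and $V^*$ are the eigenspaces of $\ad h$ on $\mathfrak l=\Lie L$ for the eigenvalues $2$ and $-2$. Every $v\in V$ has a Jordan basis consisting of eigenvectors of $h$ in the $U_j$. Its $H$-orbit is determined by the ranks of the powers $v^k$ on the eigenspaces of $h$ in the $U_j$.

For nilpotent $a\in\mathfrak l$, put
\[
q(a)=2\sum_{k\ge1}k\,\rank a^k .
\]
If $h_a$ is the neutral element of an $\mathfrak{sl}_2$-triple through $a$, then $q(a)=\tr h_a^2$. Indeed, a Jordan block of size $n$ contributes $(n^3-n)/3$ to both sides. Since the two triples of $\psi$ commute, $\tr h_1h_2=0$. Therefore
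\begin{equation}\label{eq:pyth1}
\tr h^2=q(x)+q(y).
\end{equation}

Fix $v\in D$ and a Jordan basis as above. Let $h_v$ act on each Jordan chain of length $n$ with the eigenvalues $1-n,3-n,\dots,n-1$, so that $[h_v,v]=2v$. Then $\nu=h_v-h$ acts on each chain by an integer scalar. So $\nu$ commutes with $v$ and $h$, and $\tr h_v\nu=0$. Therefore
\begin{equation}\label{eq:pyth2}
\tr h^2=q(v)+\tr\nu^2 .
\end{equation}
Let $W_r\subset U$ be the sum of the eigenspaces of $\nu$ with eigenvalue at least $r$.

\begin{lemma}\label{lem:flag}
Suppose $\Phi(\IC(D))\neq0$, and fix a parity. Then some $H$-conjugate of $y$ maps $W_r$ into $W_{r+2}$ for all integers $r$ of that parity.
\end{lemma}

\begin{proof}
Let $\mathfrak p\subset\mathfrak l$ and $P\subset H$ be the stabilizers of the flag $(W_r)$, where $r$ has the given parity. The nilradical $\mathfrak u=\mathfrak p^\perp$ consists of the elements that map each such $W_r$ into $W_{r+2}$. Write $\mathfrak l=\mathfrak p^-\oplus\mathfrak u$, where $\mathfrak p^-$ is the opposite parabolic subalgebra determined by $\nu$. Both summands are stable under $\ad h$ and $\ad v$. The subspace $N=V\cap\mathfrak p$ contains $v$, and its annihilator in $V^*$ is $V^*\cap\mathfrak u$.

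We claim that $[\Lie P,v]=N$. The left side is contained in $N$, so it suffices to show that any $\xi\in V^*$ orthogonal to it lies in $\mathfrak u$. For such $\xi$, the element $[v,\xi]\in\Lie H$ is orthogonal to $\Lie P$, and so lies in $\mathfrak u$. Hence the component $\xi^-$ of $\xi$ in $\mathfrak p^-$ commutes with $v$. It follows that $\xi^-$ has weights $\geq0$ for $\ad h_v$. It has weight $-2$ for $\ad h$, so it has weights $\ge2$ for $\ad\nu$. Thus $\xi^-\in\mathfrak u$, which forces $\xi^-=0$. This proves the claim.

By the claim, $Pv$ is dense in $N$. So the proper map
\[
\rho:H\times_PN\to V,\qquad [g,n]\mapsto \Ad(g)n,
\]
has image $\overline D$, and its source is smooth. Over $D$, the sheaf $R^0\rho_*\C$ has the constant sheaf as a summand. By the decomposition theorem \cite{BBD82}, a shift of $\IC(D)$ is then a summand of $R\rho_*\C$. Hence $\Phi(R\rho_*\C)\ne0$.

Vanishing cycles commute with proper direct image, so $y\circ\rho$ has a critical point $[g,n]$. On the fibre $\Ad(g)N$ through this point, $y\circ\rho$ is linear, so it vanishes there identically. This says that $\Ad(g^{-1})y\in\mathfrak u$.
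\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Rank is invariant under conjugation. So Lemma~\ref{lem:flag}, used for both parities, gives
\[
\rank y^k\le\dim W_{r+2k}+\dim U/W_r\qquad(r\in\Z,\ k\ge1).
\]
Let $n_k$ be the number of eigenvalues of $\nu$, counted with multiplicity, that have absolute value at least $k$. Adding the inequalities for $r=-k$ and $r=1-k$ gives $2\rank y^k\le n_k+n_{k+1}$. Hence
\[
q(y)\le\sum_{k\ge1}k(n_k+n_{k+1})=\sum_{k\ge1}(2k-1)n_k=\tr\nu^2 .
\]
By \eqref{eq:pyth1} and \eqref{eq:pyth2}, it follows that $q(x)\ge q(v)$.

On the other hand $x\in\overline D$, because $\Phi(\IC(D))\ne0$. So on each eigenspace of $h$ in each $U_j$, the rank of $x^k$ is at most the rank of $v^k$. Since $q(x)\ge q(v)$, all these ranks are equal. Thus $x\in D$.
\end{proof}

\section{Proof of Vogan's conjecture}\label{sec:proof}

We return to the notation of Section~\ref{subsec:Arthur} and prove Theorem~\ref{thm:main} in three steps.

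\subsection*{Step 1}
We show that Arthur's stable character is an Euler integral:
\begin{equation}\label{eq:step1}
I(\Theta)=c\,\Theta_{\psi'} .
\end{equation}
The identity \eqref{eq:KL} holds for $G^+$, because it holds for each factor. Apply $I$ to it. By Lemma~\ref{lem:standard} and \eqref{eq:FPF},
\[
\Trans^+I(\Theta)=I(\mu_t)=\sum_\pi(-1)^{d(\pi)}\tr\bigl(t,\Phi(\IC(\pi))\bigr)\,\pi ,
\]
where $\pi$ runs over the irreducible representations of $G^+(F)$ with the infinitesimal parameter of $\psi^+$.

After forgetting equivariance, $\IC(\pi)$ is a sum of sheaves $\IC(D)$, for orbits $D$ of $(H^+)^0$ contained in the $H^+$-orbit of $\pi$. So by Theorem~\ref{thm:GL}, only the members of the $L$-packet of $\phi_{\psi^+}$ contribute. By \eqref{eq:diag}, such a $\pi$ has coefficient $c\,\tr(t,\tau_\pi)$. By \eqref{eq:twisted}, the sum is therefore $c\,\Trans^+\Theta_{\psi'}$. Since $\Trans^+$ is injective, \eqref{eq:step1} follows.

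\subsection*{Step 2}
We prove part (i). By \eqref{eq:diag}, the trace of $s$ on $\Phi(\IC(C))$ is $(-1)^{d(\psi)}c$. This complex is one-dimensional, so $c\ne0$, and \eqref{eq:N} gives
\[
c\,\tr(s,N_\pi)=(-1)^{d(\psi)}\tr\bigl(s,\Phi(\IC(\pi))\bigr).
\]
Therefore
\begin{align*}
c\,\eta^{\ABV,\delta}_{\phi_\psi,s}
&=\sum_{\pi\in\Pi_\lambda(G_\delta)}(-1)^{d(\pi)}\tr\bigl(s,\Phi(\IC(\pi))\bigr)\,\pi&&\text{by \eqref{eq:ABV}}\\
&=I(\mu^\delta_s)&&\text{by \eqref{eq:FPF} and \eqref{eq:KL}}\\
&=e(G_\delta)\,\Trans^\delta I(\Theta)&&\text{by Lemma~\ref{lem:standard}}\\
&=c\,\eta^{\Art,\delta}_{\psi,s}&&\text{by \eqref{eq:step1} and \eqref{eq:Art}.}
\end{align*}
Dividing by $c$ proves (i).

\subsection*{Step 3}
We prove part (ii). Put $N_\pi=0$ for $\pi\notin\Pi_\lambda(G_\delta)$. Compare the coefficients of $\pi$ in \eqref{eq:packet} and \eqref{eq:ABV}. By (i),
\[
\tr(ss_\psi,\varepsilon_\pi)=\pm\tr(s,N_\pi)\qquad(s\in A_\psi),
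\]
with a sign that does not depend on $s$. So, for every character $\chi$ of $A_\psi$,
\[
\chi(s_\psi)\,[\varepsilon_\pi:\chi]=\pm[N_\pi:\chi].
\]
Both multiplicities are nonnegative, so taking absolute values shows that they are equal. Hence $\varepsilon_\pi\cong N_\pi$ for every $\pi$. This gives the equality of the pairings and of the packets, and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
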